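\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Root polytopes and alternating links]{Root polytopes and the Alexander polynomial of alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}


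\begin{abstract}
The Seifert graph of an oriented link diagram is semi-balanced, so that its nodes have well defined levels. To each Seifert circle of an alternating diagram we attach a polytope, and we show that the mixed volumes of these polytopes count arborescences. The resulting denormalized Lorentzian polynomial turns into the Alexander polynomial when each variable is replaced by $(-t)$ raised to the corresponding level. We then prove, for every non-split alternating link whose Alexander polynomial has span $d\ge1$, that the absolute values of the coefficients lie within a factor $d^4$ of a log-concave sequence. Thus Fox's trapezoidal conjecture and Stoimenow's strengthening of it hold up to a factor that is polynomial in the span, for all alternating links and all coefficients. The exact conjectures remain open.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

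Root polytopes entered knot theory through special alternating links, whose Seifert graphs are plane bipartite graphs with the standard orientation. K\'alm\'an and T\'othm\'er\'esz \cite{KT} extended the combinatorial side of this theory to \emph{semi-balanced} graphs. These are the directed graphs that admit a layering, that is, an integer function on the nodes which grows by one along each edge. The Seifert graph of \emph{any} oriented diagram is of this kind. In this paper we use its layering to carry the polytopal approach from special alternating links to all alternating links.

The main open problem here is the shape of the Alexander polynomial. For a non-split alternating link $L$, Crowell \cite{Crowell} and Murasugi \cite{Mur58} showed that
\begin{equation}\label{eq:p}
\Delta_L(-t)\doteq p(t)=c_0+c_1t+\cdots+c_dt^d\qquad\text{with all }c_k>0,
\end{equation}
where $\doteq$ means equality up to a factor $\pm t^j$. We have $c_k=c_{d-k}$, and for a knot $d$ is twice the genus. Fox \cite{Fox} conjectured in 1962 that this sequence is trapezoidal, in particular that $c_0\le c_1\le\cdots\le c_{\lfloor d/2\rfloor}$. Stoimenow \cite{Sto} conjectured that it is even log-concave.

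Fox's conjecture is known for two-bridge knots \cite{Hartley}, for algebraic knots \cite{Mur85}, in genus two \cite{OS}, and for certain Murasugi sums and links with a dominant twist region \cite{AJK}. Log-concavity is known for two-bridge knots \cite{Banfield} and for special alternating links. The latter theorem is due to Hafner, M\'esz\'aros, and Vidinas \cite{HMV}, who lifted $\Delta_L(-t)$ to a denormalized Lorentzian polynomial in many variables. The special case has since been generalized to Eulerian digraphs and to vector configurations \cite{KMP,GY}, building on \cite{MS}. For general alternating links, Boninger \cite{Boninger} defined a four-variable refinement of $\Delta_L$ and proved that some sequences derived from it are trapezoidal.

Our first result is a Lorentzian lift for every alternating link. An alternating diagram is a plane Eulerian digraph, so its dual is semi-balanced and has a root polytope. The Seifert circles $v$ divide the vertices of that polytope into classes, with convex hulls $P_v$. The mixed volumes of the $P_v$ are the coefficients of a polynomial $F$ with one variable for each Seifert circle, and we show in Theorem \ref{thm:alexander} that
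\[
\Delta_L(-t)\doteq F\bigl(t^{l(v)}: v\text{ a Seifert circle}\bigr),
\]
where $l$ is the layering of the Seifert graph. With two levels, this gives back the log-concavity theorem of \cite{HMV}. In general it shows that the coefficients have a log-concave profile on all large enough scales (Theorem \ref{thm:scale}).

Our second result concerns the individual coefficients. We prove in Theorem \ref{thm:main} that for every non-split alternating link with $d\ge1$, there is a symmetric log-concave sequence $\hat c_0,\dots,\hat c_d$ with
\[
c_k\le\hat c_k\le d^4c_k\qquad\text{for all }k.
\]
In particular, $c_i\le d^4c_k$ whenever $i\le k\le d/2$. The factor does not depend on the crossing number. By contrast, the $c_k$ are unbounded for fixed $d$, and they may differ from one another by factors exponential in $d$. As far as we know, no comparable estimate for all alternating links is in the literature. We stress that we do not remove the factor $d^4$, so neither Fox's nor Stoimenow's conjecture is settled here.

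The estimate rests on a determinantal formula for $F$. Every cycle of a Seifert graph stays between two consecutive levels, and this turns the formula into a linear pencil of size $d$. We bound each cofactor of the pencil, \emph{coefficient by coefficient}, by the Alexander polynomial itself. A resolvent identity then bounds the tails of the sequence $c_kt^k$ by a single term.

Several ingredients are not ours. The arborescence model of $\Delta_L$ is Crowell's \cite{Crowell}. The triangulation that we use is the Jaeger triangulation of \cite[Section 8]{KT} in the plane case, and for arbitrary Eulerian digraphs it is due to Li and Postnikov \cite{LP} and T\'othm\'er\'esz \cite{Tot}. Reading mixed volumes from such a triangulation is the Cayley trick, as used by Postnikov \cite{Pos}. We also recall a later version of the work of Gao and Yuan \cite{GY} which obtains log-concavity for the spanning tree polynomial of an Eulerian digraph from mixed volumes. We therefore claim no novelty for the case of two classes in Theorem \ref{thm:volume}.

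The paper is organized as follows. Section \ref{sec:graphs} describes the two directed graphs that come with an alternating diagram. In Section \ref{sec:volumes} we compute the mixed volumes, and in Section \ref{sec:alexander} we relate them to the Alexander polynomial. Section \ref{sec:pencil} constructs the pencil and bounds its cofactors. The main inequality is proved in Section \ref{sec:main}. In Section \ref{sec:limits} we discuss the limits of the method.

\section{Seifert graphs and medial digraphs}
\label{sec:graphs}

Let $D$ be a connected, oriented, alternating diagram of a link $L$ on the sphere, with $n\ge1$ crossings. We write $E$ for its set of crossings and $V$ for its set of Seifert circles.

Draw a crossing $\varepsilon$ so that both strands point upward. After the oriented smoothing, we see a Seifert circle $\varepsilon^-$ on the right and a Seifert circle $\varepsilon^+$ on the left. The \emph{Seifert graph} $\Gamma$ has node set $V$, and each $\varepsilon\in E$ is an edge from $\varepsilon^-$ to $\varepsilon^+$. Multiple edges are allowed. The graph is connected, and its cycle rank is
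\[
d=n-|V|+1.
\]
By \cite{Crowell,Mur58}, this is the number $d$ of \eqref{eq:p}.

The regions cut out by the Seifert circles can be numbered by integers so that the number grows by one whenever we cross a circle from its right to its left. Let $l(v)$ be the number of the region directly to the left of $v$. At a crossing $\varepsilon$, the region between the two circles is to the left of $\varepsilon^-$ and to the right of $\varepsilon^+$. Hence
\[
l(\varepsilon^+)=l(\varepsilon^-)+1.
\]
So $\Gamma$ is semi-balanced in the sense of \cite{KT}, and $l$ is a layering. We normalize $l$ to take the values $0,1,\dots,h$. We call $l(v)$ the \emph{level} of $v$, we call $h$ the \emph{height} of $D$, and we call $l(\varepsilon^+)$ the \emph{rank} of the crossing $\varepsilon$. Special diagrams are those of height one.

Seifert graphs have a property that general semi-balanced graphs lack.

\begin{lemma}\label{lem:cycles}
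All edges of a cycle of $\Gamma$ have the same rank.
\end{lemma}

\begin{proof}
View the Seifert circles as disjoint closed curves and the crossings as disjoint segments that join them. Let $v$ be a node of the cycle. The other circles of the cycle and the interiors of its segments form a connected set that avoids $v$, so they lie on one side of $v$. Hence $v$ is the head of both of its edges in the cycle, or the tail of both. In either case the two edges have the same rank.
\end{proof}

The $2n$ pieces of $D$ between consecutive crossings will be called \emph{arcs}, and $\A$ denotes their set. As $D$ alternates, each arc has one end on an under-strand and one end on an over-strand.

\begin{defn}
The \emph{medial digraph} $H=(E,\A)$ is obtained by directing each arc from its under-end to its over-end.
\end{defn}

This direction is not the one given by the orientation of $L$. The digraph $H$ may have loops and parallel arcs.

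\begin{lemma}\label{lem:medial}
The arcs on a Seifert circle $v$ form a directed cycle $C_v$ of $H$. The two arcs that leave a crossing $\varepsilon$ are the halves of its under-strand. The half to the right of the over-strand lies on $\varepsilon^-$, and the half to the left lies on $\varepsilon^+$.
\end{lemma}

\begin{proof}
The smoothing joins each half of the under-strand to a half of the over-strand, that is, an outgoing arc to an incoming arc. This gives the first two claims. For the last one, let both strands point upward. If the over-strand runs from southwest to northeast, then the southeast half of the under-strand is on its right. If it runs from southeast to northwest, then the northeast half is on its right. Either way, this half belongs to the circle on the right.
\end{proof}

Thus $H$ is a connected Eulerian digraph, decomposed into the cycles $C_v$. We write $\out^\pm_\varepsilon$ and $\inn^\pm_\varepsilon$ for the arcs of $C_{\varepsilon^\pm}$ that leave and enter $\varepsilon$, respectively. The \emph{level} of an arc is the level of its circle.

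An \emph{arborescence} rooted at $r\in E$ is a spanning tree of $H$ in which every arc is directed toward $r$.

\section{Root polytopes and mixed volumes}
\label{sec:volumes}

In this section only, $H=(E,\A)$ may be any connected Eulerian digraph. We assume that $\A$ is partitioned into non-empty classes $C_v$, $v\in V$, each of which has equal in- and outdegree at every vertex.

Let $\Lambda\subset\Z^\A$ be the lattice of integer circulations. It has rank $|\A|-|E|+1$, and it contains the characteristic vectors $\mathbf z_v$ of the classes. Every $w\in\R^\A$ defines a linear functional $[w]$ on $\Lambda$. We have $[w]=[w']$ if and only if
\begin{equation}\label{eq:tension}
w'_a=w_a+\pi(\text{head of }a)-\pi(\text{tail of }a)
\end{equation}
for some $\pi\colon E\to\R$ and all $a\in\A$. Let $\xi_a\in\Lambda^*$ be the functional that evaluates a circulation on the arc $a$, and put
\[
P_v=\conv\{\xi_a\mid a\in C_v\}.
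\]
When $H$ is a plane graph, the convex hull of all the $\xi_a$ is the root polytope of the semi-balanced dual graph of $H$.

For $\lambda\in\R^V_{>0}$, the Minkowski sum $\sum_v\lambda_vP_v$ consists of the functionals $[w]$ with $w\ge0$ and $w(C_v)=\lambda_v$ for all $v$. It is parallel to the lattice
\[
\{\xi\in\Lambda^*\mid\xi(\mathbf z_v)=0\text{ for all }v\},
\]
which has rank $d=|\A|-|E|+1-|V|$. For a medial digraph, this agrees with the earlier value of $d$. We normalize $d$-dimensional volume so that this lattice has covolume one.

Each class contains a directed cycle, while an arborescence $T$ contains none. So the numbers
\[
\alpha_v(T)=|C_v\setminus T|-1
\]
are non-negative. Their sum is $d$.

\begin{thm}\label{thm:volume}
For any root $r$, we have
\[
\vol\Bigl(\sum_{v\in V}\lambda_vP_v\Bigr)=\sum_T\prod_{v\in V}\frac{\lambda_v^{\alpha_v(T)}}{\alpha_v(T)!},
\]
where $T$ ranges over the arborescences rooted at $r$.
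\end{thm}

\begin{proof}
Call $w\in\R^\A_{\ge0}$ \emph{reduced} if it vanishes on some arborescence rooted at $r$. We claim that for each $w\ge0$, there is exactly one reduced $w'$ with $[w']=[w]$.

For existence, note that $H$ is strongly connected. Let $\pi(\varepsilon)$ be the least $w$-length of a directed path from $\varepsilon$ to $r$, and define $w'$ by \eqref{eq:tension}. Then $w'\ge0$, and $w'$ vanishes along all shortest paths to $r$. Hence $w'$ is reduced.

For uniqueness, suppose that $w$ and $w'$ are both reduced and related by \eqref{eq:tension}, with $\pi(r)=0$. A directed path from $\varepsilon$ to $r$ of $w$-length zero has $w'$-length $-\pi(\varepsilon)$. So $\pi\le0$. Exchanging the roles of $w$ and $w'$ gives $\pi\ge0$, and the claim follows.

If $w$ vanishes on a spanning tree, then its other entries are the values of $[w]$ on the fundamental cycles. So a reduced $w$ is integral if and only if $[w]\in\Lambda^*$.

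Now let all $\lambda_v$ be positive integers. The lattice points of $\sum_v\lambda_vP_v$ correspond bijectively to the reduced integer vectors $w$ with $w(C_v)=\lambda_v$ for all $v$. Sorting these by support, we find that their number is
\[
\sum_S\prod_{v\in V}\binom{\lambda_v-1}{|S\cap C_v|-1}.
\]
Here $S$ ranges over the sets of arcs that meet every class and whose complement contains an arborescence rooted at $r$. The term of $S$ has degree $|S|-|V|\le d$, with equality exactly when $S$ is the complement of such an arborescence. Replace $\lambda$ with $q\lambda$, divide by $q^d$, and let $q\to\infty$. This proves the formula for integer $\lambda$. The general case follows by homogeneity and continuity.
\end{proof}

\begin{defn}
Let $N(\alpha)$ be the number of arborescences $T$ rooted at $r$ with $\alpha(T)=\alpha$, and put
\[
F(x)=\sum_\alpha N(\alpha)\,x^\alpha,\qquad x=(x_v)_{v\in V}.
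\]
\end{defn}

By Theorem \ref{thm:volume}, the number $N(\alpha)$ is $d!$ times the mixed volume in which $P_v$ appears $\alpha_v$ times. In particular, $F$ does not depend on $r$.

We will often use an equivalent form of $F$. Put $y_v=1/x_v$, give each arc of $C_v$ the weight $y_v$, and let $y^S$ be the product of the weights in a set $S$ of arcs. Then for \emph{every} root,
\begin{equation}\label{eq:tau}
\tau:=\sum_Ty^T=F(x)\prod_{v\in V}x_v^{1-|C_v|}.
\end{equation}

A homogeneous polynomial $\sum N(\alpha)x^\alpha$ is called \emph{denormalized Lorentzian} if $\sum N(\alpha)x^\alpha/\alpha!$ is Lorentzian. We need the following results of Br\"and\'en and Huh \cite[Sections 2 and 4]{BH}.
\begin{itemize}
\item The volume polynomial of a family of convex bodies is Lorentzian.
\item Partial derivatives of Lorentzian polynomials are Lorentzian.
\item A non-zero Lorentzian polynomial has M-convex support and is a log-concave function on the positive orthant.
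\item A denormalized Lorentzian polynomial in two variables has log-concave coefficients with no internal zeros.
\end{itemize}

\begin{cor}\label{cor:lorentzian}
The polynomial $F$ is denormalized Lorentzian. So is every polynomial obtained from $F$ by identifying variables.
\end{cor}

\begin{proof}
The first claim is immediate from Theorem \ref{thm:volume}. For the second, partition $V$ into sets $V_i$, and apply the theorem to the coarser classes $\bigcup_{v\in V_i}C_v$. The exponent of the $i$th variable is then $|V_i|-1+\sum_{v\in V_i}\alpha_v(T)$. Differentiating the volume polynomial $|V_i|-1$ times in that variable removes the shift.
\end{proof}

\begin{remark}
Let $G$ be any connected ribbon graph. Take its edges as the vertices of $H$, and at each node $v$ draw an arc from each edge to the next one. These arcs form a cycle $C_v$, so Theorem \ref{thm:volume} applies.

The tour of a spanning tree of $G$, in the sense of Bernardi \cite{Bernardi}, is an Euler tour of $H$. Its last exits form an arborescence, rooted at the edge that precedes the base edge. For this arborescence, $\alpha_v$ is the number of non-edges of the tree that are first seen at $v$. So $F$ refines the count behind the Jaeger trees of \cite{KT}, in which every non-edge is first seen at its tail. We will not need this description.
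\end{remark}

\section{The Alexander polynomial as a specialization}
\label{sec:alexander}

From now on, $H$ is the medial digraph of $D$ and the classes $C_v$ are its Seifert circles.

\begin{thm}\label{thm:alexander}
For every connected alternating diagram of a link $L$, the denormalized Lorentzian polynomial $F$ satisfies
\[
\Delta_L(-t)\doteq F(x)\big|_{x_v=t^{l(v)}}.
\]
\end{thm}

\begin{proof}
Since $D$ alternates, each Wirtinger generator passes over exactly one crossing. Let $g_\varepsilon$ be the generator that passes over $\varepsilon$. An arc that leaves $\varepsilon$ belongs to the generator that passes over the head of the arc.

Up to a unit and the convention $t\leftrightarrow t^{-1}$, the row of $\varepsilon$ in the Alexander matrix is
\[
(1-t)\,g_\varepsilon+t\,g_{\rm right}-g_{\rm left}.
\]
Here the last two generators contain the halves of the under-strand to the right and to the left of the over-strand. Any principal minor of size $n-1$ equals $\Delta_L(t)$ up to a unit.

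Replace $t$ with $-t$. By Lemma \ref{lem:medial}, we obtain the Laplacian of $H$ in which $\out^-_\varepsilon$ has weight $t$ and $\out^+_\varepsilon$ has weight $1$. So far, this is Crowell's model. Now multiply the row of $\varepsilon$ by $t^{-l(\varepsilon^+)}$. As $l(\varepsilon^+)=l(\varepsilon^-)+1$, every arc of $C_v$ receives the same weight $t^{-l(v)}$. The matrix-tree theorem and \eqref{eq:tau} finish the proof.
\end{proof}

\begin{example}
The standard diagram of the figure-eight knot has three Seifert circles, on levels $0$, $1$, and $2$. In $H$ they are the cycles $(1\,3)$, $(1\,2\,3\,4)$, and $(2\,4)$. There are five arborescences rooted at $1$, and
\[
\tau=y_1^3+y_0y_1^2+y_1^2y_2+2y_0y_1y_2,\qquad F=x_0x_2+x_1x_2+x_0x_1+2x_1^2.
\]
Indeed, $F(1,t,t^2)=t(1+3t+t^2)$.
\end{example}

By Corollary \ref{cor:lorentzian}, for any set $W$ of Seifert circles, the distribution of $\sum_{v\in W}\alpha_v(T)$ over all arborescences is log-concave. For a special diagram, take $W$ to be the circles of level one. We recover the log-concavity of $\Delta_L(-t)$, which is the main result of \cite{HMV}.

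For greater heights, the exponent of $t$ is a weighted sum of the $\alpha_v$. Its distribution is still log-concave up to a controlled amount of noise.

\begin{thm}\label{thm:scale}
Let $D$ have height $h$. Fix $t>0$, and let $K$ be a random variable that takes the value $k$ with probability $c_kt^k/p(t)$. Then $K$ can be coupled with a real random variable $Z$ that has a log-concave density, so that
\[
\mathbf E(Z\mid K)=K\qquad\text{and}\qquad\mathbf E(Z-K)^2\le\frac{h^2(d+h+1)}4.
\]
\end{thm}

\begin{proof}
Identify the variables of $F$ within each level, and write the result as $\sum N(\beta)x^\beta$ with $\beta=(\beta_0,\dots,\beta_h)$. By Corollary \ref{cor:lorentzian}, the function
\[
\sum_\beta N(\beta)\prod_{i=0}^h\frac{(t^iw_i)^{\beta_i}}{\beta_i!}\,e^{-w_i}
\]
is log-concave on $\R^{h+1}_{>0}$. Let $(W_0,\dots,W_h)$ have density proportional to it.

This vector can be sampled in two steps. First choose $\beta$ with probability proportional to $N(\beta)\,t^{\sum i\beta_i}$. Then choose the $W_i$ independently, from gamma distributions with mean and variance $\beta_i+1$.

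Since $\sum\beta_i=d$, Theorem \ref{thm:alexander} lets us take $K=\sum(i-h/2)\beta_i+\kappa$ for a suitable constant $\kappa$. Put $Z=\sum(i-h/2)(W_i-1)+\kappa$. It has a log-concave density by Pr\'ekopa's theorem \cite{Prekopa} on marginals. Given $\beta$, its mean is $K$ and its variance is $\sum(i-h/2)^2(\beta_i+1)\le h^2(d+h+1)/4$.
\end{proof}

Log-concave measures are closed under weak limits. Hence, for any sequence of alternating diagrams, every limit law of $K$ on a scale much larger than $h\sqrt{d+h}$ is log-concave.

\section{A linear pencil and its cofactors}
\label{sec:pencil}

From here on we assume that $d\ge1$. Our aim is to write $p(t)$ as the determinant of a $d\times d$ linear pencil whose cofactors are no larger than $p(t)$.

\subsection{A bilinear form on the cycle space}

Let $\mathcal Z\subset\R^E$ be the cycle space of $\Gamma$. For $\gamma\in\mathcal Z$ and a crossing $\varepsilon$ on the circle $v$, put
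\[
j_v(\varepsilon)=\begin{cases}\gamma_\varepsilon&\text{if }v=\varepsilon^+,\\-\gamma_\varepsilon&\text{if }v=\varepsilon^-.\end{cases}
\]
These numbers sum to zero along $v$. List the crossings on $v$ in their order along $C_v$, and denote the corresponding numbers by $j_1,j_2,\dots$. Define $j'_1,j'_2,\dots$ from a second vector $\gamma'\in\mathcal Z$ in the same way, and let
\[
S_v(\gamma',\gamma)=\sum_{k\le i}j'_i\,j_k,\qquad S_x=\sum_{v\in V}x_vS_v.
\]
As $\sum j_i=\sum j'_i=0$, the form $S_v$ does not depend on where the list starts. For the same reason,
\begin{equation}\label{eq:symskew}
S_v(\gamma',\gamma)=\frac12\sum_ij'_ij_i+\frac12\,\omega_v(\gamma',\gamma),\quad\text{where}\quad\omega_v(\gamma',\gamma)=\sum_{k<i}(j'_ij_k-j'_kj_i).
\end{equation}

A real circulation $z$ on $H$ determines a vector $\gamma(z)\in\R^E$ by
\[
\gamma(z)_\varepsilon=z(\out^+_\varepsilon)-z(\inn^+_\varepsilon)=z(\inn^-_\varepsilon)-z(\out^-_\varepsilon).
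\]
For this vector, $j_v(\varepsilon)$ is the increment of $z$ along $C_v$ at $\varepsilon$. Hence $\gamma(z)\in\mathcal Z$, and the kernel of $z\mapsto\gamma(z)$ is spanned by the $\mathbf z_v$. The circulations form a space of dimension $n+1=d+|V|$, so the map is onto $\mathcal Z$.

Up to an additive constant, the partial sum $j_1+\cdots+j_i$ is the value of $z$ on the arc of $C_v$ that leaves the $i$th crossing. The constant does not affect $S_v$. Therefore, for $\gamma'\in\mathcal Z$,
\begin{equation}\label{eq:psi}
S_x(\gamma',\gamma(z))=\langle\gamma',\Psi z\rangle,\quad\text{where}\quad(\Psi z)_\varepsilon=x_{\varepsilon^+}\,z(\out^+_\varepsilon)-x_{\varepsilon^-}\,z(\out^-_\varepsilon).
\end{equation}

Fix a spanning tree of $\Gamma$. Let $\eta_1,\dots,\eta_d$ be the edges outside it, and let $\gamma^1,\dots,\gamma^d$ be their fundamental cycles. These form a basis of $\mathcal Z$, in which the $a$th coordinate of $\gamma$ is $\gamma_{\eta_a}$. Let $M$ be the matrix with entries $M_{ab}=S_x(\gamma^a,\gamma^b)$. We always take $x\in\R^V_{>0}$.

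\begin{prop}\label{prop:det}
We have $\det M=\kappa F(x)$ for a non-zero constant $\kappa$.
\end{prop}

\begin{proof}
Fix $r\in E$, and consider the following $2n$ linear functionals of $z\in\R^\A$:
\begin{enumerate}[label=(\roman*)]
\item\label{f1} the net outflow of $z$ at $\varepsilon$, for each $\varepsilon\ne r$;
\item\label{f2} $\psi_\varepsilon=(\Psi z)_\varepsilon$, for each $\varepsilon\in E$;
\item\label{f3} $x_{r^-}\,z(\out^-_r)$.
\end{enumerate}
We compute their determinant in two ways.

First use the coordinates $\psi_\varepsilon$ and $\varphi_\varepsilon=x_{\varepsilon^-}\,z(\out^-_\varepsilon)$. This change of coordinates has determinant $\pm\prod_vx_v^{|C_v|}$. When $\psi=0$, the value of $z$ on an arc is the weight of the arc times the value of $\varphi$ at its tail. The functionals \ref{f1} are then given by the transposed Laplacian of $H$, applied to $\varphi$, while \ref{f3} is $\varphi_r$. By the matrix-tree theorem and \eqref{eq:tau}, the determinant is
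\[
\pm\,\tau\prod_vx_v^{|C_v|}=\pm F(x)\prod_vx_v.
\]

On the other hand, the functionals \ref{f1} are independent, do not involve $x$, and cut out the circulations. Up to a non-zero constant, the determinant is thus that of \ref{f2} and \ref{f3} on the space of circulations.

As a basis of that space, take the $\mathbf z_v$ together with preimages of the $\gamma^b$. Replace \ref{f2} with the equivalent list that consists of the $\langle\gamma^a,\Psi z\rangle$ and the $\psi_\varepsilon$ for the edges $\varepsilon$ of the spanning tree. By \eqref{eq:psi}, the functionals $\langle\gamma^a,\Psi z\rangle$ vanish on the $\mathbf z_v$. So the matrix is block triangular, and one diagonal block is $M$.

The other diagonal block is the incidence matrix of the spanning tree, extended by a row that selects the node $r^-$, with the column of $v$ multiplied by $x_v$. Its determinant is $\pm\prod_vx_v$. Comparing the two computations gives the result.
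\end{proof}

A \emph{unicycle} of $H$ is a set $U$ of arcs that contains exactly one arc leaving each vertex, and exactly one directed cycle. Let $z_U$ be the characteristic vector of that cycle. For a fixed arc $a$, deleting $a$ is a bijection from the unicycles whose cycle contains $a$ to the arborescences rooted at the tail of $a$.

\begin{prop}\label{prop:inverse}
The inverse of $M$ is given by
\[
(M^{-1})_{ab}=\frac1\tau\sum_Uy^U\,\gamma(z_U)_{\eta_a},
\]
where $U$ ranges over the unicycles that contain $\out^+_{\eta_b}$.
\end{prop}

\begin{proof}
Write $\eta=\eta_b$ and $z=\sum_Uy^Uz_U$, with the same range of summation.

Let $\varepsilon\ne\eta$. By the bijection above, both $x_{\varepsilon^+}z(\out^+_\varepsilon)$ and $x_{\varepsilon^-}z(\out^-_\varepsilon)$ equal the total weight of the arborescences that are rooted at $\varepsilon$ and contain $\out^+_\eta$. So $(\Psi z)_\varepsilon=0$.

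At $\eta$ we have $x_{\eta^+}z(\out^+_\eta)=\tau$ and $z(\out^-_\eta)=0$, so $(\Psi z)_\eta=\tau$. By \eqref{eq:psi}, the number $S_x(\gamma^a,\gamma(z))$ equals $\tau$ if $a=b$ and $0$ otherwise. That is, the coordinates of $\gamma(z)/\tau$ form the $b$th column of $M^{-1}$.
\end{proof}

\subsection{The pencil}

Now put $x_v=t^{l(v)}$. By Lemma \ref{lem:cycles}, the cycle $\gamma^b$ consists of edges of a single rank $i_b$. So it only visits circles of levels $i_b-1$ and $i_b$. Define
\[
X_{ab}=\sum_{l(v)=i_b-1}S_v(\gamma^a,\gamma^b),\qquad Y_{ab}=\sum_{l(v)=i_b}S_v(\gamma^a,\gamma^b),\qquad B_t=X+tY.
\]
Then
\begin{equation}\label{eq:gauge}
M=B_t\cdot\diag(t^{i_1-1},\dots,t^{i_d-1}).
\end{equation}
By Proposition \ref{prop:det} and Theorem \ref{thm:alexander}, $\det B_t$ is a non-zero constant times a power of $t$ times $p(t)$. It is a polynomial of degree at most $d$, while $c_0c_d\ne0$. So the power of $t$ is trivial, and
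\begin{equation}\label{eq:detB}
\det B_t=\kappa\,p(t).
\end{equation}
In particular, we may write
\[
p(t)\,B_t^{-1}=\sum_{k=0}^{d-1}R_k\,t^k
\]
with constant $d\times d$ matrices $R_k$. Let us also put $\mu_k=\min\{c_k,c_{k+1}\}$.

The next lemma is the key step.

\begin{lemma}\label{lem:domination}
Every entry of $R_k$ is at most $\mu_k$ in absolute value. For $t>0$, every entry of $B_t^{-1}$ is at most $\min\{1,1/t\}$ in absolute value.
\end{lemma}

\begin{proof}
Fix $a$ and $b$, and write $\eta=\eta_a$ and $i=i_a$. By Proposition \ref{prop:inverse} and \eqref{eq:gauge},
\[
(B_t^{-1})_{ab}=\frac{t^{i-1}(\sigma_+-\sigma_-)}\tau.
\]
Here $\sigma_\pm$ is the sum of $y^U$ over the unicycles $U$ that contain $\out^+_{\eta_b}$ and have $\gamma(z_U)_\eta=\pm1$. Both $\sigma_\pm$ and $\tau$ are Laurent polynomials in $t$ with non-negative coefficients.

If $\gamma(z_U)_\eta=1$, then the cycle of $U$ contains $\inn^-_\eta$ and $\out^+_\eta$. If $\gamma(z_U)_\eta=-1$, then it contains $\out^-_\eta$ and $\inn^+_\eta$. In each case it contains one prescribed arc of level $i-1$ and one prescribed arc of level $i$.

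Deleting either of these arcs is an injection into the arborescences rooted at the tail of that arc. It multiplies the weight by $t^{i-1}$ or by $t^i$, respectively. By \eqref{eq:tau}, the total weight of the arborescences is $\tau$ for every root. Therefore
\[
t^{i-1}\sigma_\pm\le\tau\qquad\text{and}\qquad t^i\sigma_\pm\le\tau,
\]
coefficient by coefficient.

By \eqref{eq:tau} and Theorem \ref{thm:alexander}, $p(t)$ is a power of $t$ times $\tau$. Hence $p(t)(B_t^{-1})_{ab}=q_+-q_-$, where the $q_\pm$ have non-negative coefficients and satisfy $q_\pm\le p$ and $tq_\pm\le p$, coefficient by coefficient. Both claims follow.
\end{proof}

The entries of $X$ and $Y$ can be as large as a constant times the number of crossings. Their difference $\Omega=X-Y$, however, is small.

\begin{lemma}\label{lem:omega}
We have $\Omega_{aa}=0$ and $|\Omega_{ab}|\le1$ for all $a,b$.
\end{lemma}

\begin{proof}
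Each edge of $\gamma^b$ has one endpoint of level $i_b-1$ and one of level $i_b$. So the symmetric terms in \eqref{eq:symskew} contribute $\frac12\langle\gamma^a,\gamma^b\rangle$ to both $X_{ab}$ and $Y_{ab}$. It follows that
\[
|\Omega_{ab}|\le\frac12\sum_v|\omega_v(\gamma^a,\gamma^b)|.
\]

Only nodes that lie on both cycles contribute. At such a node, each of the sequences $j$ and $j'$ has one entry $1$, one entry $-1$, and zeros elsewhere. From the definition, we see that $|\omega_v|$ is $0$ if the cycles share two edges at $v$, it is $1$ if they share one, and it is at most $2$ if they share none. This settles the case $a=b$.

Two distinct fundamental cycles that meet do so in a path of the spanning tree. If this path is a single node, the sum is at most $2$. Otherwise its two endpoints contribute $1$ each, and its inner nodes contribute nothing.
\end{proof}

\section{Log-concavity up to a polynomial factor}
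\label{sec:main}

For $t>0$, let $m(t)=tp'(t)/p(t)$ be the mean of the distribution proportional to $c_kt^k$. The following proposition bounds a whole tail of this distribution by one of its terms. In probabilistic language, it bounds the Stein kernel.

\begin{prop}\label{prop:stein}
For $0\le k<d$ and $t>0$, we have
\begin{enumerate}[label=(\roman*)]
\item\label{s1} $(d-k)c_k\le d^2\mu_k$ and $(k+1)c_{k+1}\le d^2\mu_k$;
\item\label{s2} $\displaystyle\sum_{j>k}\bigl(j-m(t)\bigr)c_jt^j\le d^4\min\{c_kt^k,\,c_{k+1}t^{k+1}\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Differentiating \eqref{eq:detB} gives $p'(u)=p(u)\tr(B_u^{-1}Y)$. Hence $m(u)=d-\tr(B_u^{-1}X)$. Comparing coefficients, we get
\begin{equation}\label{eq:traces}
\tr(R_kY)=(k+1)c_{k+1},\qquad\tr(R_kX)=(d-k)c_k.
\end{equation}
By Lemma \ref{lem:omega}, the absolute values of the entries of $\Omega$ sum to at most $d(d-1)$. So Lemma \ref{lem:domination} yields
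\[
\bigl|(d-k)c_k-(k+1)c_{k+1}\bigr|=|\tr(R_k\Omega)|\le d(d-1)\mu_k.
\]
One of the two numbers $(d-k)c_k$ and $(k+1)c_{k+1}$ is at most $d\mu_k$. Thus both are at most $d^2\mu_k$, which is \ref{s1}.

For \ref{s2}, we use the identity $B_t^{-1}-B_u^{-1}=(u-t)B_u^{-1}YB_t^{-1}$. It gives
\[
m(u)-m(t)=(u-t)\tr(B_u^{-1}YB_t^{-1}X).
\]
Multiplying by $p(u)$, we obtain the polynomial identity
\[
\sum_{j=0}^d\bigl(j-m(t)\bigr)c_ju^j=(u-t)\sum_{k=0}^{d-1}u^k\tr(R_kYB_t^{-1}X)
\]
in the variable $u$. Divide by $u-t$ and compare the coefficients of $u^k$. If $J$ denotes the left side of \ref{s2}, the result is
\begin{equation}\label{eq:J}
J=t^{k+1}\tr(R_kYB_t^{-1}X).
\end{equation}

Next we eliminate $X$ and $Y$. We have $(1+t)Y=B_t-\Omega$ and $(1+t)X=B_t+t\Omega$. Therefore
\begin{align*}
(1+t)^2\,YB_t^{-1}X&=B_t+(t-1)\Omega-t\,\Omega B_t^{-1}\Omega\\
&=tX+Y-t\,\Omega B_t^{-1}\Omega.
\end{align*}
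Substituting this into \eqref{eq:J} and using \eqref{eq:traces}, we find
\[
J=\frac{t^{k+1}}{(1+t)^2}\Bigl(t(d-k)c_k+(k+1)c_{k+1}-t\tr(R_k\Omega B_t^{-1}\Omega)\Bigr).
\]
By \ref{s1}, the first two terms in the parentheses sum to at most $(1+t)d^2\mu_k$. By Lemmas \ref{lem:domination} and \ref{lem:omega}, the third has absolute value at most
\[
t\min\{1,1/t\}\,d^2(d-1)^2\mu_k\le(1+t)\,d^2(d-1)^2\mu_k.
\]
As $1+(d-1)^2\le d^2$, we conclude that $J\le d^4\mu_k\,t^{k+1}/(1+t)$. Finally, $\mu_k\,t^{k+1}/(1+t)$ is at most $c_kt^k$ and also at most $c_{k+1}t^{k+1}$.
\end{proof}

We can now prove our main estimate.

\begin{thm}\label{thm:main}
Let $L$ be a non-split alternating link with $\Delta_L(-t)\doteq\sum_{k=0}^dc_kt^k$, where $d\ge1$ and the $c_k$ are positive.
\begin{enumerate}[label=(\roman*)]
\item\label{m1} For all $0\le i<k<j\le d$, we have
\[
c_i^{(j-k)/(j-i)}\,c_j^{(k-i)/(j-i)}\le d^4c_k.
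\]
\item\label{m2} There is a symmetric log-concave sequence $\hat c_0,\dots,\hat c_d$ with $c_k\le\hat c_k\le d^4c_k$ for all $k$.
\item\label{m3} We have $c_i\le d^4c_k$ whenever $i\le k\le d-i$.
\end{enumerate}
\end{thm}

\begin{proof}
Take a connected alternating diagram of $L$, and let $0<k<d$. The continuous function $m$ tends to $0$ as $t\to0$ and to $d$ as $t\to\infty$. So we may choose $t>0$ with $m(t)=k$. By this choice and Proposition \ref{prop:stein},
\[
\sum_{i<k}(k-i)c_it^i=\sum_{j>k}(j-k)c_jt^j\le d^4c_kt^k.
\]
Hence $c_it^i\le d^4c_kt^k$ for each $i<k$, and $c_jt^j\le d^4c_kt^k$ for each $j>k$. Take the geometric mean of these two inequalities, with weights $(j-k)/(j-i)$ and $(k-i)/(j-i)$. The powers of $t$ cancel, and we obtain \ref{m1}.

Let $\log\hat c_k$ be the least concave majorant of $\log c_k$. It is symmetric because $c_k$ is. Each $\hat c_k$ equals either $c_k$ or the left side of \ref{m1} for some $i<k<j$. This gives \ref{m2}. Lastly, if $i\le k\le d-i$, then $c_i\le\hat c_i\le\hat c_k\le d^4c_k$, which is \ref{m3}.
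\end{proof}

\section{The limits of the method}
\label{sec:limits}

The Lorentzian property of $F$ cannot imply Fox's conjecture by itself, even when it is combined with a layering and with the symmetry of the coefficients.

\begin{example}
Let $G$ be a cycle on $16$ nodes, whose levels in cyclic order are
\[
0,1,0,1,0,1,2,3,4,3,4,3,4,3,2,1.
\]
This is a semi-balanced ribbon graph. Its medial digraph is a bidirected cycle, and $F=\sum_vx_v$. Substituting $x_v=t^{l(v)}$ gives
\[
3+4t+2t^2+4t^3+3t^4,
\]
which is symmetric but not unimodal. By Lemma \ref{lem:cycles}, $G$ is not the Seifert graph of a diagram on the sphere with these levels.
\end{example}

The exponent in Proposition \ref{prop:stein}\ref{s2} cannot be lowered below $2$. Indeed, for the torus link $T(2,d+1)$ all $c_k$ are equal to $1$. At $t=1$ and $k=\lfloor d/2\rfloor$, the left side of the inequality is then asymptotic to $d^2/8$. In Theorem \ref{thm:main}, on the other hand, Stoimenow's conjecture says precisely that $d^4$ may be replaced with $1$. The following would be a natural intermediate step.

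\begin{question}
Does Theorem \ref{thm:main} hold with an absolute constant in place of $d^4$?
\end{question}

\end{document}
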